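# A short proof of the infinite-dimensional Hsiang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaudon and Paycha proved that, for a regularisable isometric action of an infinite-dimensional Lie group, the regularised mean curvature of an orbit is minus the derivative of the logarithm of its regularised volume. We give a short proof of their theorem, covering the heat cut-off, heat-kernel and zeta versions and the correction for a varying metric on the group. The proof differentiates no eigenvalue or eigenvector, and it needs fewer hypotheses.

## 1. Previous results and what is new

For a compact group of isometries of a finite-dimensional manifold, the mean curvature vector of a principal orbit is $-\operatorname{grad}\log\operatorname{vol}$. The minimal principal orbits are therefore those of critical volume. This is Hsiang's theorem [H]; see also [P] and [MSV].

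In infinite dimensions both sides must be regularised. King and Terng [KT] did this with zeta functions for path spaces. Maeda, Rosenberg and Tondeur [MRT1, MRT2] did it for gauge orbits and for orbits of metrics. The general theorem is due to Arnaudon and Paycha [AP, Propositions 3.2 and 3.3], and theirs is the only proof of it that I know. All numbering and comparisons below refer to the arXiv text of [AP].

Their proof has three parts:

- It constructs, compares and differentiates regularised determinants (Lemmas 1.0–1.2, Lemma 1.4, Proposition 2.1).
- It differentiates a moving orthonormal frame of eigenvectors (Lemma 3.1, Appendix 0).
- It repeats the limit argument and the Mellin computation for the mean curvature (Proposition 3.3).

**What is new here is the proof.** It makes three simplifications.

1. *There is no moving frame.* The shape operator is read off from Killing's equation on fixed elements of the Lie algebra. The volume is differentiated by approximating its cut-off function with exponentials.
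2. *The limit $\varepsilon\to0$ is never interchanged with a derivative.* We differentiate one exact identity at fixed $\varepsilon$ and read off its constant term.
3. *There is one Mellin computation.* The zeta volume and the zeta mean curvature come from applying the same linear transform to their heat cut-off versions.

The argument also gives slightly more. It does not use the type $(\mathcal T)$ condition of [AP], their long-time bound (2.2), or freeness of the action.

It also repairs two steps. First, [AP] deduce that the cut-off shape operator is trace class from the summability of its diagonal in one basis, which is not sufficient. We sum all its matrix entries. Second, their theorem for a fixed metric is stated for all orbits, but Lemma 3.1 assumes a differentiable ordered eigenframe. This assumption fails already for the Clifford torus in $S^3$, where the eigenvalues $\cos^2r$ and $\sin^2r$ cross exactly at the minimal orbit.

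The tools are classical. The Killing field computation is the usual finite-dimensional one. Approximation by polynomials in $e^{-\lambda}$ is Karamata's device [K]. The Mellin transform is used as in [RS].

## 2. Setting and statement

### The action

A Hilbert Lie group with Lie algebra $\mathfrak g$ acts smoothly by isometries on a Hilbert manifold $\mathcal P$. The metric $\langle\cdot,\cdot\rangle$ of $\mathcal P$ may be weak, but it has a Levi-Civita connection $\nabla$ and an exponential map. Each $u\in\mathfrak g$ generates a Killing field $\tilde u(p)=\tau_pu$.

The algebra $\mathfrak g$ carries a smooth family of equivalent inner products $(\cdot,\cdot)_p$, with common completion $E$. We regard $\tau_p$ as an operator from $E$ to the completion $V_p$ of $\tau_p\mathfrak g$, with densely defined adjoint. Let $B_p=\tau_p^*\overline{\tau_p}$. This operator is nonnegative and self-adjoint for $(\cdot,\cdot)_p$. As in [AP], its eigenvectors with positive eigenvalue are assumed to lie in $\mathfrak g$.

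Fix a point $p_0$ and a vector $X$ normal to its orbit. Put $p_s=\exp_{p_0}(sX)$ for $s$ in a small interval around $0$. A subscript $s$ means evaluation at $p_s$, and we omit it when $s=0$. A dot means $d/ds$, and $\delta_X=d/ds|_{s=0}$.

Write $(u,v)_s=(Q_su,v)$. From the smoothness of the metrics we use only that this expression is differentiable at $s=0$ for all $u,v\in E$. By uniform boundedness, $\|Q_s-1\|=O(s)$, and the derivative is $(\dot Qu,v)$ with $\dot Q$ bounded. For a fixed metric, $\dot Q=0$.

### Hypotheses

The following conditions are part of the definition of a *preregularisable* bundle in [AP, Section II, assumptions 1 and 2]. They are required for all small $s$ and all $t>0$.

**(A1)** The operator $e^{-tB_s}$ is trace class.

**(A2)** The map $s\mapsto B_su$ is differentiable for $u$ in a common domain containing the eigenvectors, and
$$M(t):=\sup_s\|\dot B_se^{-tB_s}\|_s<\infty .$$

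**(A3)** The heat trace is differentiable in $s$, with
$$\frac d{ds}\operatorname{tr}e^{-tB_s}=-t\operatorname{tr}(\dot B_se^{-tB_s}).$$

A *regularisable* bundle also satisfies the next condition [AP, (2.4) and (2.5 bis)].

**(R)** The dimension of $\ker B_s$ is constant. For some integers $J,m\ge1$,
$$\operatorname{tr}e^{-tB_s}=\sum_{j=-J}^{m-1}b_j(s)\,t^{j/m}+F_s(t),$$
where the $b_j$ are differentiable at $0$, and $|F_s(t)|\le C_st$ and $|\dot F_s(t)|\le Kt$ for $0<t<1$.

### Volumes and mean curvatures

Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the eigenvalues of $B_s$, and let $k=\dim\ker B$. Choose an orthonormal eigenbasis $(e_n)$ of $B=B_0$. Write $\operatorname{tr}'A=\sum_{n>k}(Ae_n,e_n)$.

By the polar decomposition of $\overline\tau$, the vectors
$$U_n=\lambda_n^{-1/2}\,\tau e_n\qquad(n>k)$$
form an orthonormal basis of $V_{p_0}$, and $\tau\tau^*U_n=\lambda_nU_n$.

The shape operator of the orbit and its heat cut-off are given by
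$$\langle\mathcal H_X\tilde u,\tilde v\rangle=\langle\nabla_{\tilde u}\tilde v,X\rangle,\qquad 
\mathcal H_X^\varepsilon=e^{-\varepsilon\tau\tau^*/2}\,\mathcal H_X\,e^{-\varepsilon\tau\tau^*/2}.$$
The second operator is initially defined on the span of the $U_n$.

For $\lambda,\varepsilon>0$ put
$$\ell_\varepsilon(\lambda)=-\int_\varepsilon^\infty e^{-t\lambda}\frac{dt}t,
\qquad\text{so that}\qquad
\ell_\varepsilon'(\lambda)=\frac{e^{-\varepsilon\lambda}}\lambda,\qquad
|\ell_\varepsilon(\lambda)|\le\frac{e^{-\varepsilon\lambda}}{\varepsilon\lambda}.$$
The cut-off volume of the orbit of $p_s$ is defined by
$$\log\operatorname{vol}_\varepsilon=v_s(\varepsilon):=\tfrac12\sum_{n>k}\ell_\varepsilon(\lambda_n(s)).$$
As in [AP, Proposition 3.2], the $k$ eigenvalues issuing from $0$ are omitted, even if they become positive for $s\ne0$.

Suppose a function has an expansion
$$\varphi(\varepsilon)=\sum_{j=-J}^{-1}a_j\varepsilon^{j/m}+a\log\varepsilon+c+O(\varepsilon^{1/m})\qquad(\varepsilon\to0).\tag{1}$$
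Its *finite part* is the uniquely determined constant $c$. The heat-kernel quantities $\log\operatorname{vol}_{\rm reg}$ and $\operatorname{tr}_{\rm reg}\mathcal H_X$ are the finite parts of $v_s(\varepsilon)$ and $\operatorname{tr}\mathcal H_X^\varepsilon$.

The zeta quantities are defined through the analytic continuations of
$$\zeta_s(z)=\sum_{n>k}\lambda_n(s)^{-z},\qquad 
Z(z)=-\frac1{2\Gamma(z+1)}\int_0^\infty t^z\operatorname{tr}'(\dot Be^{-tB})\,dt,$$
by
$$\log\operatorname{Vol}_{\rm reg}=-\tfrac12\zeta_s'(0),\qquad 
\operatorname{Tr}_{\rm reg}\mathcal H_X=\lim_{z\to0}\Big(Z(z)-\frac{\dot b_0}{2z}\Big).$$
The last formula is [AP, (3.5)]; see Section 5. The existence of all these quantities is part of the theorem.

### The theorem

**Theorem.** *Assume (A1)–(A3).*

**(a)** *For every $\varepsilon>0$, the operator $\mathcal H_X^\varepsilon$ is trace class, $\log\operatorname{vol}_\varepsilon$ is differentiable in the direction $X$, and*
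$$\operatorname{tr}\mathcal H_X^\varepsilon+\tfrac12\operatorname{tr}'(\dot Qe^{-\varepsilon B})
=-\delta_X\log\operatorname{vol}_\varepsilon
=-\tfrac12\int_\varepsilon^\infty\operatorname{tr}'(\dot Be^{-tB})\,dt.\tag{2}$$

**(b)** *Assume also (R), and that the metric on $\mathfrak g$ is fixed. Then both regularised traces exist, and both regularised volumes exist and are differentiable in the direction $X$. With $\gamma$ denoting Euler's constant,*
$$\operatorname{tr}_{\rm reg}\mathcal H_X=-\delta_X\log\operatorname{vol}_{\rm reg},\tag{3}$$
$$\operatorname{Tr}_{\rm reg}\mathcal H_X=-\delta_X\log\operatorname{Vol}_{\rm reg}
=\operatorname{tr}_{\rm reg}\mathcal H_X+\tfrac\gamma2\,\delta_Xb_0.\tag{4}$$
*For a varying metric the same statements hold, with $\operatorname{tr}_{\rm reg}\mathcal H_X$ replaced by the finite part of the left side of (2).*

An orbit is called strongly minimal if $\operatorname{tr}\mathcal H^\varepsilon_X=0$ for all $\varepsilon$ and all normal $X$. It is heat-kernel minimal, or zeta minimal, if the corresponding regularised trace vanishes for all normal $X$.

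For a fixed metric, the theorem says that these three properties are equivalent, respectively, to the orbit being critical for every $\operatorname{vol}_\varepsilon$, for $\operatorname{vol}_{\rm reg}$, and for $\operatorname{Vol}_{\rm reg}$. The last two properties coincide wherever $b_0$ is critical. This is the infinite-dimensional Hsiang theorem.

## 3. Two lemmas

**Lemma 1.** *Let $f\in C^1[0,\infty)$, with $f$ and $f'$ decaying exponentially. Then*
$$\frac d{ds}\operatorname{tr}f(B_s)=\operatorname{tr}\big(\dot B_sf'(B_s)\big).$$
*Moreover, each $\lambda_n(s)$ is continuous at $s=0$.*

*Proof.* For small $a>0$, the function $e^{2a\lambda}f'(\lambda)$ is a continuous function of $e^{-\lambda}\in[0,1]$. By Weierstrass's theorem, there are polynomials $P_N(e^{-\lambda})$ approximating it with uniform errors $\eta_N\to0$. Put
$$f_N(\lambda)=-\int_\lambda^\infty e^{-2ax}P_N(e^{-x})\,dx.$$
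This is a finite linear combination of functions $e^{-t\lambda}$ with $t>0$, so the formula holds for $f_N$ by (A3).

We have $|f_N'-f'|\le\eta_Ne^{-2a\lambda}$, and hence $|f_N-f|\le\eta_Ne^{-2a\lambda}/(2a)$. Therefore $\operatorname{tr}f_N(B_s)\to\operatorname{tr}f(B_s)$, and by (A2)
$$\big|\operatorname{tr}\big(\dot B_s(f_N'-f')(B_s)\big)\big|\le\eta_N\,M(a)\operatorname{tr}e^{-aB_s}.$$
The last trace is continuous in $s$ by (A3). So the derivatives converge locally uniformly, and the formula passes to the limit.

For the second claim, let $r>0$ lie outside the spectrum of $B$. Choose compactly supported $C^1$ functions $f_-\le 1_{[0,r]}\le f_+$ that agree on that spectrum. The number of eigenvalues of $B_s$ in $[0,r]$ is an integer between $\operatorname{tr}f_-(B_s)$ and $\operatorname{tr}f_+(B_s)$. These bounds are continuous and agree at $s=0$, so the number is constant near $s=0$. Since $r$ was arbitrary, the claim follows. ∎

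**Lemma 2.** *Let $\varphi$ be continuous on $(0,\infty)$, decay exponentially at infinity, and satisfy (1). Then*
$$\widehat\varphi(z)=\frac1{\Gamma(z)}\int_0^\infty\varepsilon^{z-1}\varphi(\varepsilon)\,d\varepsilon\qquad(\operatorname{Re}z>J/m)$$
*continues meromorphically to $\operatorname{Re}z>-1/m$, and near $0$*
$$\widehat\varphi(z)=-\frac az+(c-\gamma a)+O(z).$$

*Proof.* Integrate (1) term by term over $(0,1)$. This shows that the integral equals
$$\sum_{j<0}\frac{a_j}{z+j/m}-\frac a{z^2}+\frac cz$$
plus a function holomorphic for $\operatorname{Re}z>-1/m$. Now multiply by the entire function $1/\Gamma(z)=z+\gamma z^2+O(z^3)$. ∎

## 4. Proof of the theorem

Put $\beta_n=(\dot Be_n,e_n)$. Applying (A2) to an eigenvector gives
$$|\beta_n|\le\|\dot Be_n\|\le M(t)\,e^{t\lambda_n}\qquad\text{for every }t>0.\tag{5}$$
So by (A1), the sum $\sum_n|\beta_n|e^{-t\lambda_n}$ is finite for every $t>0$.

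**Step 1: the mean curvature.** Killing's equation for $\tilde v$ gives
$$\langle\nabla_{\tilde u}\tilde v,X\rangle=-\langle\nabla_X\tilde v,\tilde u\rangle.$$
The left side is symmetric in $u$ and $v$, because $[\tilde u,\tilde v]$ is tangent to the orbit. Symmetrising, we obtain
$$\langle\mathcal H_X\tilde u,\tilde v\rangle=-\tfrac12\,\delta_X\langle\tau_su,\tau_sv\rangle .$$
Apply this to the fixed vectors $u=e_i$ and $v=e_j$, with $i,j>k$. Since $\langle\tau_se_i,\tau_se_j\rangle=(Q_sB_se_i,e_j)$, we get
$$\langle\mathcal H_X^\varepsilon U_i,U_j\rangle
=-\frac{e^{-\varepsilon(\lambda_i+\lambda_j)/2}}{2\sqrt{\lambda_i\lambda_j}}
\Big[(\dot Be_i,e_j)+\lambda_i(\dot Qe_i,e_j)\Big].$$

By (5) with $t=\varepsilon/4$, these entries are bounded by $C_\varepsilon e^{-\varepsilon(\lambda_i+\lambda_j)/4}$. By (A1) they are absolutely summable over $(i,j)$. Thus $\mathcal H_X^\varepsilon$ is a sum of rank-one operators converging in trace norm, and it is trace class.

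Let $T(\varepsilon)$ denote the left side of (2). Summing the diagonal entries gives
$$T(\varepsilon)=-\frac12\sum_{n>k}\beta_n\frac{e^{-\varepsilon\lambda_n}}{\lambda_n}
=-\frac12\int_\varepsilon^\infty\operatorname{tr}'(\dot Be^{-tB})\,dt.\tag{6}$$

**Step 2: the volume.** Choose $r$ with $0<2r<\lambda_{k+1}$. Choose a $C^1$ function $f$ equal to $0$ on $[0,r]$ and to $\ell_\varepsilon$ on $[2r,\infty)$. By continuity of the eigenvalues, $2v_s(\varepsilon)=\operatorname{tr}f(B_s)$ for small $s$. Lemma 1 gives
$$\delta_Xv_s(\varepsilon)=\frac12\sum_{n>k}\beta_n\,\ell_\varepsilon'(\lambda_n)=-T(\varepsilon).$$
This proves (a).

**Step 3: heat-kernel regularisation.** Assume (R). By Tonelli's theorem,
$$2v_s(\varepsilon)=-\int_\varepsilon^\infty(\operatorname{tr}e^{-tB_s}-k)\,\frac{dt}t.$$
Hence there is a constant of integration $c(s)$ such that, for $0<\varepsilon\le1$,
$$2v_s(\varepsilon)=\sum_{j\ne0}\frac mj\,b_j(s)\,\varepsilon^{j/m}+(b_0(s)-k)\log\varepsilon+2c(s)+\int_0^\varepsilon F_s(t)\frac{dt}t.\tag{7}$$
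Indeed, the two sides have the same derivative in $\varepsilon$. The integral is $O(\varepsilon)$, so $\log\operatorname{vol}_{\rm reg}$ exists and equals $c(s)$.

Now fix $\varepsilon$. The left side of (7) is differentiable at $s=0$ by Step 2, and the $b_j$ are differentiable by (R). The integral can be differentiated under the integral sign, because $|\dot F_s(t)/t|\le K$. So the remaining term $c(s)$ is differentiable at $0$, and
$$-2T(\varepsilon)=\sum_{j\ne0}\frac mj\,\dot b_j\,\varepsilon^{j/m}+\dot b_0\log\varepsilon+2\dot c+\int_0^\varepsilon\dot F(t)\frac{dt}t.\tag{8}$$
The last integral is again $O(\varepsilon)$. Thus $T$ has finite part $-\dot c$, which proves (3).

**Step 4: zeta regularisation.** The functions $v_s$ and $T$ have expansions of the form (1), by (7) and (8). Their series show that they are continuous and decay exponentially as $\varepsilon\to\infty$. For real $z>J/m$ we claim that
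$$\widehat{v_s}(z)=-\frac{\zeta_s(z)}{2z},\qquad \widehat T(z)=Z(z).$$

The first identity, including the convergence of $\zeta_s(z)$, follows from Tonelli's theorem and
$$\int_0^\infty\varepsilon^{z-1}\ell_\varepsilon(\lambda)\,d\varepsilon=-\frac{\Gamma(z)\lambda^{-z}}z.$$
The second is an integration by parts. By (6) we have $2T'(t)=\operatorname{tr}'(\dot Be^{-tB})$, and this is $O(t^{-1-J/m})$ near $0$ by (A3) and (R). The boundary terms vanish by (8) and the exponential decay.

Lemma 2 now supplies both analytic continuations, and gives
$$-\frac{\zeta_s(z)}{2z}=-\frac{b_0(s)-k}{2z}+\Big(c(s)-\frac\gamma2\,(b_0(s)-k)\Big)+O(z),$$
$$Z(z)=\frac{\dot b_0}{2z}+\Big(-\dot c+\frac\gamma2\,\dot b_0\Big)+O(z).$$
So $\zeta_s$ is holomorphic at $0$, and the two constant terms are $\log\operatorname{Vol}_{\rm reg}$ and $\operatorname{Tr}_{\rm reg}\mathcal H_X$. The second is minus the derivative of the first, which proves (4).

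Steps 3 and 4 did not use $\dot Q=0$, so they also prove the last sentence of (b). ∎

## 5. Agreement with the formulation in [AP]

Two quantities are written in [AP] in terms of moving eigenvalues and eigenvectors. We check that they equal ours whenever they are defined. We then record the remaining assertions of their Propositions 3.2 and 3.3.

**The zeta trace.** Definition (3.5) of [AP] has $\sum_{n>k}e^{-t\lambda_n}\delta_X\lambda_n$ where we have $\operatorname{tr}'(\dot Be^{-tB})$. Let $\lambda>0$ be an eigenvalue of $B$. Apply Lemma 1 to a function equal to the identity near $\lambda$, with compact support containing no other eigenvalue. This gives
$$\delta_X\sum_{n:\,\lambda_n=\lambda}\lambda_n(s)=\sum_{n:\,\lambda_n=\lambda}\beta_n.$$
So the two expressions agree, eigenspace by eigenspace, whenever the derivatives $\delta_X\lambda_n$ exist.

**The relative volume.** On an orbit of type $(\mathcal T)$ there are eigenvectors $e_n(s)$ with $e_n(0)=e_n$ that are orthonormal for $(\cdot,\cdot)_s$ and differentiable at $0$. In [AP, (3.7)] the correction term is written $-\delta_X\log\operatorname{vol}^{p_0}_\varepsilon$, where
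$$\log\operatorname{vol}^{p_0}_\varepsilon=\tfrac12\sum_{n>k}\ell_\varepsilon\big(\lambda_n\rho_n(s)\big),\qquad \rho_n(s)=(e_n(s),e_n(s)).$$

The normalisation of $e_n(s)$ gives
$$\rho_n(s)-1=-\big((Q_s-1)e_n(s),e_n(s)\big).$$
This is $O(s)$ uniformly in $n$, and its derivative at $0$ is $-(\dot Qe_n,e_n)$. For $\rho\ge\frac12$ we have $0\le\partial_\rho\,\ell_\varepsilon(\lambda\rho)\le2e^{-\varepsilon\lambda/2}$. We may therefore differentiate term by term:
$$-\delta_X\log\operatorname{vol}^{p_0}_\varepsilon=\tfrac12\operatorname{tr}'(\dot Qe^{-\varepsilon B}).$$
Thus (2) is [AP, (3.7)], and for a fixed metric it is [AP, (3.7 bis)].

**The explicit formula.** For $n\le k$, the nonnegative function $(B_se_n,e_n)_s$ vanishes at $s=0$, so its derivative $\beta_n$ is zero. Put $\varepsilon=1$ in (8) and use (6) and (A3). For a fixed metric this gives
$$\operatorname{tr}_{\rm reg}\mathcal H_X=\frac12\Big[\sum_{j\ne0}\frac mj\,\dot b_j+\int_0^1\dot F(t)\frac{dt}t+\int_1^\infty\delta_X\operatorname{tr}e^{-tB_s}\,\frac{dt}t\Big].$$
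This is [AP, (3.8)], with the factor $m$ that appears in their proof.

**Trace-class shape operators.** If $\mathcal H_X$ is trace class, then $\operatorname{tr}\mathcal H_X^\varepsilon\to\operatorname{tr}\mathcal H_X$ by dominated convergence. So (3) holds with the ordinary trace.

**Mean curvature vectors.** The identities hold for every normal $X$. Whenever one side is a bounded linear function of $X$, Riesz's theorem turns them into the corresponding identities between mean curvature vectors and gradients.

**The self-adjoint extension.** [AP] allow any self-adjoint extension of $\tau_p^*\tau_p$. Their proof then takes a basis of eigenvectors of $\tau_p^*\tau_p$ in $\mathfrak g$, which leaves only one choice of extension. The periodic operator in their Appendix A is our $B_p$ for the free loop group, whose orbit through $0$ equals that of the based loop group. Part (a) allows this case, since it requires neither a free action nor a kernel of constant dimension.
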